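# Homotopy Dimension in the Envelope of a Higher Topos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The envelope of an $n$-topos is the universal $\infty$-topos having it as its $(n-1)$-truncated part. Anel and Barton proved that the existence of enough projective objects passes from an $n$-topos to its envelope. They asked whether the same holds for enough objects of homotopy dimension $\le d$, where $0<d<n$. We show that the answer is no for all such $d$ and $n$, already for the $(n+1)$-topos envelope.

We then settle the question for $n$-toposes in which every object is covered by a set, such as sheaves on an ordinary site. For these the property always passes to the $m$-topos envelope when $m$ is finite, and it always passes to the $\infty$-topos envelope if and only if $d=1$. The same results hold for countable choice of dimension $\le d$. In particular, a 1-localic $\infty$-topos has homotopy dimension $\le 1$ as soon as all its gerbes are neutral.

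## 1. Introduction

### 1.1. From projectives to homotopy dimension

How much of a higher topos must we inspect in order to bound its dimension? One would like to be able to say that

> *a bound that holds for truncated objects holds for all objects.*

The bounds we have in mind generalize projectivity. An object $X$ is projective if every surjection onto it has a section. Following Lurie [HTT, §7.2.1], it has *homotopy dimension* $\le d$ if every $(d-1)$-connected map onto it has a section.

Anel and Barton [AB] study two resulting conditions on an $n$-topos. The first, which we call $\mathsf{EO}_d$, asks for enough objects of homotopy dimension $\le d$. The second is a weaker axiom of countable choice, $\mathsf{CC}_d$. They prove that in an $\infty$-topos satisfying $\mathsf{CC}_d$ for some finite $d$, the hypercompletion is Postnikov complete [AB, Theorem 1.1].

### 1.2. The envelope problem

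To apply this criterion to a classical topos, or to a topos of stacks, one has to transfer the hypothesis to its envelope. For $d=0$ this is possible [AB, Theorem 1.2 and Lemma 2.14], which recovers the theorem of Mondal and Reinecke [MR] on replete toposes. For $0<d<n$, whether $\mathsf{EO}_d$ passes from an $n$-topos to its envelope is left open in [AB, Remark 2.15]. (For $d\ge n$ the hypothesis is vacuous.)

We answer this question, together with its variants for $\mathsf{CC}_d$ and for the $m$-topos envelopes with $n<m\le\infty$. The answer depends on whether objects can be covered by 0-truncated ones, and it is the same for both conditions.

| | $m$ finite | $m=\infty$ |
|---|---|---|
| sets cover, $d=1$ | inherited | inherited |
| sets cover, $d\ge2$ | inherited | can fail |
| only 1-types cover, $d\ge1$ | can fail | can fail |

The first row rests on the fact that graphs are aspherical. In the second row, we raise the truncation level one step at a time by passing to a universal gerbe, and the failure in the limit comes from infinite-dimensional compacta. In the third row, a graph of 1-types can conceal a sphere of arbitrarily high dimension.

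### 1.3. Scope and relation to earlier work

To our knowledge, no case of the question with $d>0$ had been decided. The closest general result is [HTT, Corollary 7.2.2.30], which deduces homotopy dimension $\le d$ from cohomological dimension $\le d$. It requires $d\ge2$ and assumes that the homotopy dimension is already finite. Our positive results need no such finiteness assumption.

Several ingredients are borrowed:

- Letting obstructions accumulate is a familiar device; see [MV, Example 2.1.30] and [AB, Example 2.26].
- The aspherical spaces of Section 3 come from Kan and Thurston [KT].
- Infinite-dimensional compacta of finite cohomological dimension are due to Dranishnikov [Dr]. We use the example of Dydak and Walsh [DW], and only add the local argument that turns it into a failure of countable choice.
- The asphericity of graphs is elementary in a Grothendieck $\infty$-topos. Wärn [Wä] proves it in far greater generality.
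- Proposition 6.5 is modelled on Wall's cohomological criterion for the dimension of a CW complex [Wa].

We do not decide whether the failure in the second row can persist after hypercompletion.

### 1.4. Plan of the paper

Section 2 reviews the background. Section 3 works through an example in which a single object loses its dimension bound. We state our results in Section 4, construct the counterexamples in Section 5, and prove the positive results in Section 6.

## 2. Background on higher toposes

### 2.1. Truncation and connectivity

For an $\infty$-topos $\mathcal X$, write $\mathcal X[n]$ for the $n$-topos of $(n-1)$-truncated objects, and put $\mathcal X[\infty]=\mathcal X$. We call 0-truncated objects **sets** and 1-truncated objects **1-types**. A **surjection** is an effective epimorphism, and $X$ is **inhabited** if $X\to1$ is surjective. We say that **sets cover** if every object receives a surjection from a set, and likewise for 1-types.

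A map $f$ is **$k$-connected** if its iterated diagonals $\Delta^\ell f$ are surjective for $0\le\ell\le k+1$. The $k$-connected and $k$-truncated maps form a factorization system that is stable under pullback. In particular, if $f$ and $gf$ are $k$-connected, so is $g$.

A map is surjective if and only if its 0-truncation is [HTT, 7.2.1.14]. Connectivity therefore has the same meaning in $\mathcal X[n]$ as in $\mathcal X$. Cocontinuous left exact functors commute with truncation [HTT, 5.5.6.28].

### 2.2. Dimension and choice

**Definition 2.1** ([AB, §2]). Let $\mathcal E$ be an $n$-topos, where $1\le n\le\infty$.

1. An object $X$ has **dimension $\le d$ in $\mathcal E$** if every $(d-1)$-connected map $Y\to X$ in $\mathcal E$ has a section.
2. $\mathcal E$ satisfies $\mathsf{EO}_d$ if every object admits a jointly surjective family of maps from objects of dimension $\le d$.
3. $\mathcal E$ satisfies $\mathsf{CC}_d$ if, for every sequence of $(d-1)$-connected maps $A_k\to X$, their fibre product over $X$ surjects onto $X$.

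Both conditions become weaker as $d$ grows. Also $\mathsf{EO}_d$ implies $\mathsf{CC}_d$, because a map to $X$ from an object of dimension $\le d$ lifts to every $A_k$.

### 2.3. Envelopes

The **envelope** of an $n$-topos $\mathcal E$ is the $n$-localic $\infty$-topos $\widehat{\mathcal E}$ with $\widehat{\mathcal E}[n]=\mathcal E$ [HTT, §6.4.5]. Its **$m$-topos envelope** is $\widehat{\mathcal E}[m]$. Every object of $\widehat{\mathcal E}$ is covered by an object of $\mathcal E$. Hence, if sets cover in $\mathcal E$, they cover in $\widehat{\mathcal E}$.

If $\mathcal E=\mathcal X[n]$, the universal property gives a cocontinuous left exact functor $f^*:\widehat{\mathcal E}\to\mathcal X$ that restricts to the identity of $\mathcal E$.

**Lemma 2.2.** *The functor $f^*$ reflects $k$-connected maps.*

*Proof.* It commutes with 0-truncation and is an equivalence on sets, so it reflects surjections. It also preserves diagonals. ∎

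### 2.4. Gluing

Let $\Phi:\mathcal Y\to\mathcal Z$ be an accessible left exact functor between $\infty$-toposes. Its **Artin gluing** is the $\infty$-topos of triples $(Y,\,Z,\,Z\to\Phi Y)$; see [HA, §A.8]. The projection to $\mathcal Y\times\mathcal Z$ is conservative and preserves colimits and finite limits. Thus truncations, surjectivity and connectivity are all determined componentwise.

### 2.5. Cohomology and gerbes

We recall some material from [HTT, §7.2.2]. For $X\in\mathcal X$, let $\mathrm{Ab}(X)$ be the Grothendieck abelian category of 0-truncated abelian groups in $\mathcal X_{/X}$. For $A\in\mathrm{Ab}(X)$ and $U\to X$, put
$$H^j(U;A)=\pi_0\operatorname{Map}_X(U,K(A,j)).$$
Short exact sequences of coefficients give long exact sequences. Pointed maps $K(A,j)\to K(A',j)$ correspond to homomorphisms $A\to A'$ for $j\ge 1$.

A **$j$-gerbe over $X$** is a $(j-1)$-connected, $j$-truncated map to $X$. For $u\in H^{j+1}(X;A)$, let $G(u)\to X$ be the pullback along $u$ of the base point of $K(A,j+1)$. This is a $j$-gerbe, and it has a section if and only if $u=0$. For $j\ge2$, every $j$-gerbe arises in this way.

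We need the following standard functoriality.

**Lemma 2.3.** *Let $j\ge2$, $u\in H^{j+1}(X;A)$ and $u'\in H^{j+1}(X;A')$.*

1. *If $\varphi:A\to A'$ satisfies $\varphi_*u=u'$, there is a map $G(u)\to G(u')$ over $X$.*
2. *Every map $g:G(u)\to G(u')$ over $X$ is induced by such a $\varphi$. If $\varphi$ is invertible, so is $g$.*

*Proof.* Part (1) is functoriality of pullbacks.

For (2), work in $\mathcal X_{/X}$. The pullback square defining $G(u)$ gives a map from the unreduced suspension $\Sigma G(u)$ to $K(A,j+1)$, sending the two poles to $0$ and $u$. This map is the fibrewise join of two $(j-1)$-connected maps, so it is $2j$-connected [ABFJ]. It therefore exhibits $K(A,j+1)$ as $\tau_{\le j+1}\Sigma G(u)$.

It follows that $g$ extends to a map of the two pullback squares. The resulting map $K(A,j+1)\to K(A',j+1)$ is pointed, hence given by some $\varphi$, and it carries $u$ to $u'$. ∎

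## 3. A hidden sphere: an extended example

Fix $N\ge2$. By the Kan–Thurston theorem [KT], there is a connected aspherical space $P$ with a homology equivalence $P\to S^{N-1}$. Its suspension is a homology equivalence of simply connected spaces, so $\Sigma P\simeq S^N$.

Let $\mathcal T_N$ be the Artin gluing of the functor from spaces to cospans of spaces given by
$$K\longmapsto\big(K\to\operatorname{Map}(P,K)\leftarrow K\big),$$
where both maps are the inclusion of constant maps. An object $F$ of $\mathcal T_N$ is a commutative diagram of spaces
$$\begin{array}{ccccc}
F_a&\to&F_e&\leftarrow&F_b\\
\downarrow&&\downarrow&&\downarrow\\
F_c&\to&\operatorname{Map}(P,F_c)&\leftarrow&F_c .
\end{array}$$
The four evaluation functors are corepresented by objects whose components $(F_a,F_e,F_b,F_c)$ are
$$Y_a=(1,1,\emptyset,1),\quad Y_e=(\emptyset,1,\emptyset,P),\quad Y_b=(\emptyset,1,1,1),\quad Y_c=(\emptyset,\emptyset,\emptyset,1).$$
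Here the structure map of $Y_e$ selects the identity of $P$. These four objects are projective 1-types, and every object is covered by copies of them.

Consider the pushout
$$B_N=Y_a\sqcup_{Y_e}Y_b=(1,1,1,\Sigma P).$$

**Lemma 3.1.**

1. *$B_N$ is $(N-1)$-connected, but $\tau_{\le N}B_N$ has no global section.*
2. *Every 0-connected, $(N-1)$-truncated object of $\mathcal T_N$ has a global section.*

*Proof.* (1) Connectivity is checked on components. An object whose top row is terminal amounts to a space $K$ together with a point of
$$K\times_{\operatorname{Map}(P,K)}K\simeq\operatorname{Map}(\Sigma P,K).$$
A global section of such an object is a nullhomotopy of this map $\Sigma P\to K$. The object $B_N$ corresponds to the identity of $\Sigma P$. Thus $\tau_{\le N}B_N$ corresponds to $S^N\to\tau_{\le N}S^N$, which is not nullhomotopic.

(2) Let $F$ be $(N-1)$-truncated. Since $B_N\to1$ is $(N-1)$-connected,
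$$\operatorname{Map}(1,F)\simeq\operatorname{Map}(B_N,F)\simeq F_a\times_{F_e}F_b .$$
If $F$ is 0-connected, then $F_a$ and $F_b$ are nonempty and $F_e$ is connected. So this space is nonempty. ∎

The terminal object therefore has dimension $\le1$ in $\mathcal T_N[N]$, but does not even have dimension $\le N$ in $\mathcal T_N[N+1]$. Objects of low truncation level see it as an interval, and miss the sphere that $P$ sweeps out along that interval.

This is not yet a counterexample, since $\mathcal T_N$ has enough projectives. In Section 5.1 we arrange that the terminal objects of such toposes must occur in every cover.

## 4. Statement of the results

Throughout, $d$ and $n$ are finite. Our first theorem answers the question of Anel and Barton.

**Theorem 4.1** (proved in §5.1). *For every $n\ge2$ there is an $n$-topos $\mathcal E$ in which 1-types cover and $\mathsf{EO}_1$ holds, and such that $\widehat{\mathcal E}[m]$ fails $\mathsf{CC}_d$ whenever $n<m\le\infty$ and $d<m$.*

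In particular, for every $0<d<n$ this $\mathcal E$ has enough objects of dimension $\le d$, while none of its higher envelopes does.

The next two theorems apply to the envelope of any $n$-topos in which sets cover.

**Theorem 4.2** (proved in §6.1). *Let $\mathcal X$ be an $\infty$-topos in which sets cover, and let $n\ge2$. An object of dimension $\le1$ in $\mathcal X[n]$ has dimension $\le1$ in $\mathcal X$. Each of $\mathsf{EO}_1$ and $\mathsf{CC}_1$ passes from $\mathcal X[n]$ to $\mathcal X$.*

**Theorem 4.3** (proved in §6.3). *Let $\mathcal X$ be an $\infty$-topos in which sets cover, and let $0<d<n<m<\infty$. Each of $\mathsf{EO}_d$ and $\mathsf{CC}_d$ passes from $\mathcal X[n]$ to $\mathcal X[m]$.*

For $d\ge2$, the restriction to finite $m$ cannot be removed.

**Theorem 4.4** (proved in §5.2). *There is a compact metric space $M$ such that $\mathrm{Sh}(M)[n]$ satisfies $\mathsf{EO}_2$ for every finite $n$, while their common envelope $\mathrm{Sh}(M)$ fails $\mathsf{CC}_d$ for every finite $d$.*

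We record two consequences.

**Corollary 4.5.** *An $\infty$-topos in which sets cover has homotopy dimension $\le1$ if and only if every 1-gerbe over its terminal object has a section.*

*Proof.* Apply Theorem 4.2 to the terminal object, with $n=2$. ∎

By Lemma 3.1, this is false if we only assume that 1-types cover.

**Corollary 4.6.** *If sets cover in $\mathcal X$ and $\mathcal X[2]$ satisfies $\mathsf{CC}_1$, then the hypercompletion of $\mathcal X$ is Postnikov complete.*

*Proof.* Combine Theorem 4.2 with [AB, Theorem 1.1]. ∎

This too is false if only 1-types cover, as we show in Proposition 5.3.

## 5. Counterexamples

### 5.1. Spheres accumulating at a point

Fix $n\ge2$. Choose integers $N_0,N_1,\dots\ge n$ such that every integer $\ge n$ occurs infinitely often. Writing $\Gamma$ for global sections, let $\mathcal X$ be the Artin gluing of the accessible left exact functor
$$\Psi:\prod_k\mathcal T_{N_k}\to\mathcal S,\qquad \Psi(F)=\operatorname*{colim}_{r}\ \prod_{k\ge r}\Gamma(F^k),$$
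where $\mathcal S$ is the $\infty$-topos of spaces. We write its objects as $(F,Z)$, leaving the map $Z\to\Psi(F)$ implicit. Put $\mathcal E=\mathcal X[n]$.

Let $U_r$ be the subterminal object with $Z=1$, with $F^k=1$ for $k\ge r$, and with $F^k=\emptyset$ for $k<r$. Then
$$\operatorname{Map}(U_r,(F,Z))\simeq Z\times_{\Psi(F)}\prod_{k\ge r}\Gamma(F^k).\tag{5.1}$$
Consequently, every point of $Z$ is hit by a map from some $U_r$.

**Lemma 5.1.** *Every object of $\mathcal E$ is covered by 1-types that have dimension $\le1$ in $\mathcal E$.*

*Proof.* Place one of $Y_a,Y_e,Y_b,Y_c$ in position $k$, and make all other components, including $Z$, empty. The resulting object is a 1-type. It corepresents one of the component functors, so it is projective. These objects and the $U_r$ together cover every object. It remains to show that $U_r$ has dimension $\le1$ in $\mathcal E$.

Let $(F,Z)\to U_r$ be 0-connected and in $\mathcal E$. Choose a point of $Z$. Its image in $\Psi(F)$ is represented by sections of the $F^k$ for $k\ge r'$, for some $r'\ge r$.

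For $r\le k<r'$, the object $F^k$ is 0-connected and $(n-1)$-truncated. Since $n\le N_k$, it has a section by Lemma 3.1(2). By (5.1), these choices give a map $U_r\to(F,Z)$. It is a section because $U_r$ is subterminal. ∎

We now construct the obstructions in $\widehat{\mathcal E}$. Place the span $Y_a\leftarrow Y_e\to Y_b$ in position $k$, and make all other components, including $Z$, terminal. This is a span of 1-types, so it lies in $\mathcal E$. Let $C_k$ be its pushout in $\widehat{\mathcal E}$.

The object $f^*C_k$ of $\mathcal X$ is $B_{N_k}$ in position $k$ and terminal elsewhere. By Lemmas 2.2 and 3.1, $C_k$ is $(N_k-1)$-connected. So is
$$D_k=\tau_{\le N_k}C_k .$$

**Lemma 5.2.** *No inhabited object of $\widehat{\mathcal E}$ admits maps to $D_k$ for infinitely many $k$.*

*Proof.* Suppose that $W$ is such an object. Then $f^*W$ is inhabited, so its component $Z$ is nonempty. Hence it receives a map from some $U_r$. Choose $k\ge r$ for which there is a map $W\to D_k$. In position $k$, the composite
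$$U_r\to f^*W\to f^*D_k$$
is a global section of $\tau_{\le N_k}B_{N_k}$. This contradicts Lemma 3.1(1). ∎

*Proof of Theorem 4.1.* By Lemma 5.1, 1-types cover in $\mathcal E$ and $\mathsf{EO}_1$ holds. Given $m>n$ and $d<m$, put $N=\max(n,d)$, so that $N<m$. The infinitely many objects $D_k$ with $N_k=N$ lie in $\widehat{\mathcal E}[m]$ and are $(d-1)$-connected. By Lemma 5.2, their product is not inhabited. ∎

**Proposition 5.3.** *The hypercompletion of $\widehat{\mathcal E}$ is not Postnikov complete.*

*Proof.* For each $i\ge0$, choose $k_i$ with $N_{k_i}=n+i$. Consider the finite products
$$T_j=\prod_{n+i\le j}\tau_{\le j}C_{k_i}.$$
Since $C_{k_i}$ is $(n+i-1)$-connected, we have $\tau_{\le j}T_{j+1}\simeq T_j$, and $T_0=1$.

If the hypercompletion were Postnikov complete, this would be the Postnikov tower of some object $W$. Such a $W$ is inhabited, and it maps through $T_{n+i}$ to $D_{k_i}$ for every $i$. This contradicts Lemma 5.2. ∎

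### 5.2. An infinite-dimensional compactum

We use three classical facts.

1. There is a compact metric space $M$ with infinite covering dimension and integral cohomological dimension 2 [DW]. The latter condition implies that $H^j(U;A)=0$ for all $j\ge3$, all open $U\subseteq M$ and all abelian sheaves $A$ on $U$ [Br, §II.16]. Here sheaf cohomology agrees with that of §2.5 [HTT, 7.2.2.17].
2. A compact metric space $K$ has covering dimension $\le d$ if and only if every map from a closed subset of $K$ to $S^d$ extends over $K$ [HW, Chapter VI].
3. For compact metric $K$, the set $\pi_0\Gamma(K;\underline{S^d})$ of global sections of the constant sheaf is naturally the set of homotopy classes of maps $K\to S^d$ [HTT, §7.1].

*Proof of Theorem 4.4.* The $\infty$-topos $\mathrm{Sh}(M)$ is 0-localic, so it is the envelope of each $\mathrm{Sh}(M)[n]$.

Let $U\subseteq M$ be open, and let $Y\to U$ be 1-connected and truncated. We construct a section one Postnikov stage at a time, starting from $\tau_{\le1}Y=U$. Given a section of $\tau_{\le j-1}Y$ with $j\ge2$, pull back $\tau_{\le j}Y$ along it. The result is a $j$-gerbe over $U$, which has a section by (1). The process ends because $Y$ is truncated. Thus open sets have dimension $\le2$ in each $\mathrm{Sh}(M)[n]$, which proves $\mathsf{EO}_2$.

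Now fix $d$. Some point $x\in M$ has only infinite-dimensional closed neighbourhoods. Otherwise, compactness and the sum theorem for closed sets would make $M$ finite-dimensional. Let $K_k$ be the closed ball of radius $1/k$ about $x$. By (2), there are a closed set $Z_k\subseteq K_k$ and a map $g_k:Z_k\to S^d$ that does not extend over $K_k$.

Let $i_k:Z_k\to M$ be the inclusion. Using (3), define $A_k$ to be the fibre over $g_k$ of
$$\underline{S^d}\longrightarrow (i_k)_*\,i_k^*\,\underline{S^d}.$$
The restriction of $A_k$ to $Z_k$ is terminal, and its restriction to the open complement is $\underline{S^d}$. These two restrictions are jointly conservative, so $A_k$ is $(d-1)$-connected.

Suppose that $\prod_kA_k$ were inhabited. Then it would have a section over an open neighbourhood of $x$, and this neighbourhood contains some $K_k$. By (3), we would obtain a map $K_k\to S^d$ whose restriction to $Z_k$ is homotopic to $g_k$. Borsuk's homotopy extension theorem would then extend $g_k$ over $K_k$, a contradiction. ∎

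## 6. Lifting dimension bounds when sets cover

In this section, $\mathcal X$ is an $\infty$-topos in which sets cover.

### 6.1. Graphs

**Lemma 6.1.** *Every object $A$ of $\mathcal X$ receives a 0-connected map from a 1-type.*

*Proof.* Choose surjections $V\to A$ and $R\to V\times_AV$, where $V$ and $R$ are sets. Let $G$ be the coequalizer of $R\rightrightarrows V$. It comes with a map $G\to A$, which is surjective because $V\to A$ is.

The pullback of the diagonal $G\to G\times_AG$ along the surjection $V\times_AV\to G\times_AG$ is the map $V\times_GV\to V\times_AV$. This map is surjective, since $R\to V\times_AV$ factors through it. So the diagonal is surjective, and $G\to A$ is 0-connected.

It remains to show that $G$ is a 1-type. Present $\mathcal X$ as a left exact localization of a presheaf $\infty$-topos. Then $V$ and $R$ are presheaves of sets. Their coequalizer in presheaves is objectwise the realization of a graph, so it is 1-truncated. The localization preserves coequalizers and 1-truncated objects. ∎

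*Proof of Theorem 4.2.* Let $X$ have dimension $\le1$ in $\mathcal X[n]$, and let $A\to X$ be 0-connected in $\mathcal X$. Choose $G\to A$ as in Lemma 6.1. The composite $G\to X$ is 0-connected and lies in $\mathcal X[n]$, so it has a section. Hence $A\to X$ has a section. Since sets cover, the assertion about $\mathsf{EO}_1$ follows.

For $\mathsf{CC}_1$, let $A_k\to X$ be 0-connected maps in $\mathcal X$. Surjectivity can be tested after pullback along a cover, so we may assume that $X$ is a set. Choose $G_k\to A_k$ as in Lemma 6.1. By $\mathsf{CC}_1$ in $\mathcal X[n]$, the fibre product of the $G_k$ surjects onto $X$. This surjection factors through the fibre product of the $A_k$. ∎

### 6.2. Representing a cohomology functor

For $d\ge2$, a given object may lose its dimension bound even when sets cover. The following example shows how to repair this.

**Example 6.2.** In spaces, $X=K(\mathbb Z,2)$ has dimension $\le2$ in $\mathcal S[3]$, because it is the 2-truncation of $S^2$. It does not have dimension $\le2$ in $\mathcal S[4]$, because the square $c^2$ of its fundamental class is nonzero. However, $c^2$ represents the functor $H^4(X;-)$. Its gerbe $G(c^2)$ is $\tau_{\le3}S^2$, which does have dimension $\le2$ in $\mathcal S[4]$.

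In general there are no cells to work with, so we obtain the universal class from an adjoint functor theorem. The object $X$ in the next two statements is arbitrary. This is why the first step of the following proof is needed.

**Lemma 6.3.** *Let $I\in\mathrm{Ab}(X)$ be injective, and let $U\to X$ be a map with $U$ a set. Then $H^j(U;I)=0$ for all $j>0$.*

*Proof.* We first show that $I|_U$ is injective. Factor $U\to X$ as a 0-connected map $i:U\to W$ followed by a 0-truncated map $w:W\to X$. The functor $w^*:\mathrm{Ab}(X)\to\mathrm{Ab}(W)$ is restriction to a slice of a 1-topos, so it preserves injectives.

Since $i$ is 0-connected, $i^*$ is fully faithful on 0-truncated objects [HTT, 7.2.1.13]. Since $U$ is a set, orthogonality gives $r:W\to U$ with $ri\simeq1_U$. Thus $i^*r^*\simeq1$, and $i^*$ is also essentially surjective. So $i^*:\mathrm{Ab}(W)\to\mathrm{Ab}(U)$ is an equivalence, and $I|_U$ is injective.

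We now use Cartan's argument, by induction on $j$ for all $U$ at once. A class $c\in H^j(U;I)$ vanishes on some cover $V\to U$, and we may take $V$ to be a set. The Čech nerve $V_\bullet$ then consists of sets. Consider the descent spectral sequence
$$E_1^{p,q}=H^q(V_p;I)\Longrightarrow H^{p+q}(U;I).$$
The rows $0<q<j$ vanish by induction. The row $q=0$ is exact in positive degrees, because $\mathbb Z[V_\bullet]$ resolves $\mathbb Z$ in $\mathrm{Ab}(U)$ and $I|_U$ is injective. Since $c$ restricts to zero in $E_1^{0,j}$, we conclude that $c=0$. ∎

**Proposition 6.4.** *Let $n\ge1$, and suppose that $H^n(X;A)=0$ for all $A\in\mathrm{Ab}(X)$. Then the functor $H^{n+1}(X;-)$ is representable.*

*Proof.* Write $H=H^{n+1}(X;-)$. By the hypothesis and the long exact sequence, $H$ is left exact.

We claim that $H$ preserves products of injectives. Let $(I_s)$ be a family of injectives, and form $Q=\prod_sK(I_s,n+1)$ in $\mathcal X_{/X}$. By Lemma 6.3, the space $\operatorname{Map}_X(U,Q)$ is $n$-connected for every set $U$ over $X$.

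Hence, for $0\le\ell\le n+1$, every map from a set to the codomain of the $\ell$-th diagonal of $Q$ lifts to $Q$. Since sets cover, these diagonals are surjective, and $Q$ is $n$-connected. It is also pointed and $(n+1)$-truncated, with $\Omega^{n+1}Q=\prod_sI_s$. Therefore
$$Q\simeq K\Big(\prod_sI_s,\ n+1\Big).$$
Taking $\pi_0$ of global sections proves the claim.

For an arbitrary family $(A_s)$, choose exact sequences $0\to A_s\to I_s\to J_s$ with $I_s$ and $J_s$ injective. Their product is again exact. Left exactness of $H$ and the claim now give $H(\prod_sA_s)\cong\prod_sH(A_s)$.

Thus $H$ preserves all limits. The category $\mathrm{Ab}(X)$ is complete and well-powered and has a cogenerator, so $H$ is representable by the special adjoint functor theorem. ∎

### 6.3. Universal gerbes

**Proposition 6.5.** *Let $0<d<n$, and let $X$ have dimension $\le d$ in $\mathcal X[n]$. Then there is an $n$-gerbe $X_+\to X$ such that $X_+$ has dimension $\le d$ in $\mathcal X[n+1]$.*

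*Proof.* For $v\in H^n(X;A)$, the map $G(v)\to X$ lies in $\mathcal X[n]$. It is $(n-2)$-connected, hence $(d-1)$-connected, so it has a section. Thus $v=0$.

By Proposition 6.4, the functor $H^{n+1}(X;-)$ is represented by a universal class $u\in H^{n+1}(X;\pi)$. Put $X_+=G(u)$. This object is $n$-truncated, and $\tau_{\le n-1}X_+=X$. Since $n\ge2$, Lemma 2.3 gives it two properties.

- **(a)** It maps over $X$ to every $n$-gerbe over $X$. Indeed, every class in $H^{n+1}(X;A)$ has the form $\varphi_*u$.
- **(b)** Each of its endomorphisms over $X$ is an equivalence. Indeed, $\varphi_*u=u$ forces $\varphi=1_\pi$.

Now let $q:Y\to X_+$ be $(d-1)$-connected, with $Y\in\mathcal X[n+1]$. Its truncation $\tau_{\le n-1}Y\to X$ is $(d-1)$-connected, by the cancellation property in §2.1. So it has a section $\sigma$. Form the pullback along $\sigma$,
$$Y'=X\times_{\tau_{\le n-1}Y}Y ,$$
and let $t:Y'\to Y$ be the projection. Then $Y'$ is an $n$-gerbe over $X$. Because $\sigma$ is a section, $qt:Y'\to X_+$ is a map over $X$.

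By (a), there is a map $g:X_+\to Y'$ over $X$. By (b), the composite $qtg$ is an equivalence. Hence $tg(qtg)^{-1}$ is a section of $q$. ∎

*Proof of Theorem 4.3.* By induction, it suffices to treat $m=n+1$.

Suppose that $\mathcal X[n]$ satisfies $\mathsf{EO}_d$. Any object of $\mathcal X[n+1]$ is covered by a set. That set is covered by objects $X$ of dimension $\le d$ in $\mathcal X[n]$. Each such $X$ is covered by the object $X_+$ of Proposition 6.5. This proves $\mathsf{EO}_d$ for $\mathcal X[n+1]$.

Suppose instead that $\mathcal X[n]$ satisfies $\mathsf{CC}_d$, and let $A_k\to U$ be $(d-1)$-connected maps in $\mathcal X[n+1]$. We may replace $U$ by any cover, so we take it to be a set. Apply $\mathsf{CC}_d$ to the maps $\tau_{\le n-1}A_k\to U$, and pass to a further cover by a set. We may then assume that all these maps have sections.

Pulling back $A_k$ along its section gives an $n$-gerbe $G(u_k)$ over $U$ that maps to $A_k$. Here $u_k\in H^{n+1}(U;L_k)$ for some $L_k\in\mathrm{Ab}(U)$. Embed $L_k$ in an injective $I_k$. By Lemma 6.3, $u_k$ is the image under the connecting map of a class
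$$v_k\in H^n(U;I_k/L_k).$$

The maps $G(v_k)\to U$ are $(d-1)$-connected and lie in $\mathcal X[n]$. By $\mathsf{CC}_d$, their fibre product $W$ covers $U$. Every $v_k$ vanishes on $W$, and hence so does every $u_k$. Therefore $W$ maps over $U$ to every $A_k$, and the fibre product of the $A_k$ surjects onto $U$. ∎

## 7. Conclusion

We began by asking whether a dimension bound for truncated objects extends to all objects. For local bounds in positive dimension, the answer in general is no, and the bound can be lost at the very next truncation level. When sets cover, it extends to every finite level, and in dimension one it extends to the whole envelope.

Two questions remain open.

- Suppose that sets cover in $\mathcal X$ and that $\mathcal X[d+1]$ satisfies $\mathsf{EO}_d$ for some $d\ge2$. Does the hypercompletion of $\mathcal X$ satisfy $\mathsf{EO}_d$? Iterating Proposition 6.5 produces candidate Postnikov towers, but we do not know that they are realized by objects.
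- Do Theorems 4.2 and 4.3 have analogues for the axioms of dependent choice $\mathsf{DC}_d$ of [AB]?
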